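\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\def\1{\mathbf 1}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\sX{\mathcal X}
\def\sL{\mathcal L}
\def\sH{\mathcal H}
\def\dd{\mathsf d}
\def\ee{\varepsilon}
\def\wh{\widehat}

\begin{document}

\title[A short proof of the boundary Harnack principle]{A short proof of the boundary Harnack principle for non-local operators on metric measure spaces and in Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Short proofs are given for two theorems of Chen and Wang on the scale invariant boundary Harnack principle (BHP). The first is a Green function criterion for Hunt processes on metric measure spaces, which we derive from an occupation time identity. The second says that, for a subordinate Brownian motion with Gaussian component in $\R^d$, the BHP holds in Lipschitz domains with interior cones of angle larger than $\cos^{-1}(1/\sqrt d)$ and fails in cones of at most that angle. We derive it from a concavity inequality and two explicit barriers. The radii of the balls in both original statements need a correction, as we show by examples. The theorems are proved with corrected radii under the original hypotheses.
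\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Markov process on a metric space, let $D$ be an open set, and put $D_r(z):=D\cap B(z,r)$. Consider nonnegative functions $h_1,h_2$ which, inside a ball centered on $\partial D$, are harmonic in $D$ and vanish off $D$. A boundary Harnack principle (BHP) is the inequality
\begin{equation}\label{e:bhp}
h_1(x)h_2(y)\le C\,h_1(y)h_2(x)
\end{equation}
for points $x,y\in D$ in a proportionally smaller concentric ball. It is called scale invariant when one constant $C$ serves for all small balls.

For Brownian motion in Lipschitz domains the principle goes back to Ancona \cite{An}, Dahlberg \cite{Da} and Wu \cite{Wu}. Bass and Burdzy \cite{BB} reproved it by their box method, which Aikawa \cite{Ai} carried over to uniform domains. For jump processes, Bogdan \cite{Bo} treated the fractional Laplacian. Bogdan, Kumagai and Kwa\'snicki \cite{BKK} obtained a BHP on metric measure spaces, which in general is not scale invariant.

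For processes that both diffuse and jump, the scale invariant BHP was first proved in $C^{1,1}$ open sets \cite{CKSV,KSV}. Chen and Wang \cite{CW} then characterized it by a condition on Green functions, and discovered that in Lipschitz domains it is governed by the angle
$$\theta_d:=\cos^{-1}(1/\sqrt d).$$
Their criterion rests on a representation formula for harmonic functions, obtained from duality theory, which is also the basis of \cite{CW2}. Recently Liang and Zhang \cite{LZ} gave an analytic treatment of $\Delta-(-\Delta)^s$ above graphs of slope less than $1/\sqrt{d-1}$. They combine the classical BHP with energy estimates and a Schauder iteration, and also obtain H\"older continuity of ratios.

The goal of this paper is to give elementary proofs of the two main results of \cite{CW}, namely Theorems 1.3 and 1.10 there.

\smallskip

The setting is that of \cite{CW}. Let $(\sX,\dd)$ be a locally compact separable metric space with a Radon measure $m$ of full support. Let $X$ and $\wh X$ be Hunt processes on $\sX$ in weak duality with respect to $m$. Write $\tau_U:=\inf\{t\ge0:X_t\notin U\}$. Functions are zero at the cemetery point, and $X_\infty$ is that point. We assume that $X$ has a L\'evy system $(N(x,dy),dt)$, so that
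\begin{equation}\label{e:ls}
\E_x\sum_{0<t\le\sigma}f(X_{t-},X_t)=\E_x\int_0^\sigma\!\!\int_\sX f(X_t,y)\,N(X_t,dy)\,dt
\end{equation}
for stopping times $\sigma$ and for $f\ge0$ vanishing on the diagonal. The assumptions are as follows.
\begin{enumerate}
\item[\bf(A1)] The resolvent measures of $X$ and $\wh X$, from every starting point, are absolutely continuous with respect to $m$.
\item[\bf(A2)] Semi-polar sets are polar for $X$.
\item[\bf(A3)] For some $c,r_0>0$, we have $c^{-1}N(z,\cdot)\le N(x,\cdot)\le cN(z,\cdot)$ on $B(z,2r)^c$ whenever $\dd(x,z)<r<r_0$.
\item[\bf(A4)] For some $c,r_0>0$, we have $\E_x\tau_{D_{4r}(z)}\le c\,\E_x\tau_{D_{2r}(z)}$ whenever $z\in\partial D$, $r<r_0$ and $x\in D_r(z)$.
\end{enumerate}
We write {\bf(A3$^+$)} for (A3) with the radii $3r,4r$ in place of $r,2r$. In a length space, such as $\R^d$, (A3) implies (A3$^+$). Indeed, one can go from $z$ to $x$ inside $B(z,3r)$ in six steps shorter than $r/2$ and apply (A3) to each step.

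Under (A1), each open set $U$ has a Green function $G_U(x,y)$. It is excessive in $y$ for $\wh X$ killed on leaving $U$, and
$$G_Uf(x):=\E_x\int_0^{\tau_U}f(X_t)\,dt=\int_UG_U(x,y)f(y)\,m(dy).$$
A measurable function $h:\sX\to[0,\infty)$ is \emph{regular harmonic} in $U$ if $h(x)=\E_xh(X_{\tau_U})$ on $U$. It is \emph{harmonic} in $U$ if it is regular harmonic in every open set with compact closure in $U$. Let $\sH(z,R)$ be the class of functions that are regular harmonic in $D_R(z)$ and vanish at those points of $B(z,R)$ that are regular for $D^c$.

\begin{defn}
Let $K>1$ and $a\ge1$. Each of the following conditions is required for all $z\in\partial D$ and $r<r_*$, with some fixed $C,r_*>0$.
\begin{enumerate}
\item[(i)] ${\rm BHP}(K)$: inequality \eqref{e:bhp} holds for $h_1,h_2\in\sH(z,Kr)$ and $x,y\in D_r(z)$.
\item[(ii)] ${\rm GC}(a)$: for $x_1,x_2\in D_{r/a}(z)$, the two expectations below are finite and
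\begin{equation}\label{e:gc}
G_{D_{4r}(z)}(x_1,y)\le C\,\frac{\E_{x_1}\tau_{D_{2r}(z)}}{\E_{x_2}\tau_{D_{2r}(z)}}\,G_{D_{4r}(z)}(x_2,y)
\end{equation}
for all $y\in D_{4r}(z)\setminus D_{3r}(z)$.
\end{enumerate}
\end{defn}

\begin{thm}\label{T1}
Let $D\subset\sX$ be open.
\begin{enumerate}
\item[\rm(i)] Under {\rm(A1)--(A4)}, ${\rm GC}(a)$ implies ${\rm BHP}(6a)$. It implies ${\rm BHP}(4a)$ if {\rm(A3$^+$)} holds, in particular if $\sX$ is a length space.
\item[\rm(ii)] Assume {\rm(A1)}, {\rm(A3)} and that for some $r_1>0$,
\begin{equation}\label{e:jump}
N(x,\sX\setminus B(x,r_1))>0\quad\hbox{for all }x\in\sX.
\end{equation}
Then ${\rm BHP}(K)$ implies ${\rm GC}(a)$ with $a=\max\{1,K/2\}$.
\item[\rm(iii)] Under {\rm(A1)--(A4)} and \eqref{e:jump}, ${\rm BHP}(K)$ holds for some $K$ if and only if ${\rm GC}(a)$ holds for some $a$.
\end{enumerate}
\end{thm}

\begin{remark}
As printed, \cite[Theorem 1.3]{CW} asserts the equivalence of ${\rm GC}(1)$ and ${\rm BHP}(4)$. With these particular numbers both implications are false, and the number $6$ in (i) cannot be lowered; see Example \ref{X1}. The arguments in \cite{CW} use (A3$^+$) for sufficiency and ${\rm BHP}(2)$ for necessity. So what they establish is contained in the cases $a=1$ and $K=2$ above. We do not need the further assumptions of \cite{CW} that $X$ is irreducible and $D^c$ has interior points.
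\end{remark}

Next let $X$ be the subordinate Brownian motion in $\R^d$, $d\ge2$, with generator $\sL=-\phi(-\Delta)$, where
$$\phi(s)=bs+\int_0^\infty(1-e^{-st})\mu(t)\,dt.$$
We assume that $b>0$, that the L\'evy measure $\mu(t)\,dt$ is nonzero, and that
\begin{equation}\label{e:mu}
\mu(t)\le c\mu(2t)\ \hbox{ for }0<t<8,\qquad \mu(t)\le c\mu(t+1)\ \hbox{ for }t>1.
\end{equation}
Put $\Gamma_\theta(r):=\{x:|x|<r,\ x_d>|x|\cos\theta\}$.

\begin{defn}
A domain $D\subset\R^d$ is \emph{Lipschitz with characteristics} $(R_0,\Lambda_0)$ if in each ball $B(z,R_0)$, $z\in\partial D$, it coincides, in suitable orthonormal coordinates, with the region above the graph of a $\Lambda_0$-Lipschitz function. It satisfies the \emph{interior cone condition with angle $\theta$ and height $a_0$} if each $z\in\partial D$ is the vertex of a congruent copy of $\Gamma_\theta(a_0)$ lying in $D$.
\end{defn}

\begin{thm}\label{T2}
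Let $X$ be as above and let $0<\lambda<2$.
\begin{enumerate}
\item[\rm(i)] Let $D$ be Lipschitz with characteristics $(R_0,\Lambda_0)$ and satisfy the interior cone condition with angle $\theta\in(\theta_d,\pi)$ and height $a_0$. There is $C=C(d,\phi,R_0,\Lambda_0,\theta,a_0,\lambda)$ with the following property. Let $z_0\in\partial D$ and $0<r<R_0/2$, and let $h_1,h_2\ge0$ be harmonic in $D_{2r}(z_0)$ and vanish continuously on $D^c\cap B(z_0,2r)$. Then \eqref{e:bhp} holds for all $x,y$ in the same connected component of $D_{\lambda r}(z_0)$. In particular, it holds for all $x,y\in D_{\kappa\lambda r}(z_0)$, where $\kappa:=(1+\Lambda_0^2)^{-1/2}$.
\item[\rm(ii)] Let $D=\Gamma_\theta(1)$ with $0<\theta\le\theta_d$, and let $z_0=0$. Then no constant $C$ has this property for all small $r$.
\end{enumerate}
\end{thm}

\begin{remark}
In \cite[Theorem 1.10]{CW}, where $a_0$ is absorbed into $R_0$, the conclusion of (i) is stated for all $x,y\in D_r(z_0)$. Theorem \ref{T2} gives this whenever $D_r(z_0)$ is connected, and also whenever $\Lambda_0<\sqrt3$ (take $\lambda=1/\kappa$). Without some such restriction the statement is false, already for an obtuse cone in the plane; see Example \ref{X2}.
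\end{remark}

Three observations make the proofs short.

First, the part of a harmonic function carried by paths that spend positive time in a set $A$ is an increasing limit of explicit Green potentials of functions supported in $A$ (Lemma \ref{L:occ}). This replaces the representation formula of \cite{CW}, together with the transience and duality theory behind it. The underlying device, killing at a large rate on $A$, is classical and goes back to Hunt \cite{Hu}.

Second, suppose that $h\ge{\rm dist}(\cdot,\partial D)^p$ with $p<2$. Then a suitable concave function of $h(X)$ loses, on average, at least a fixed multiple of the elapsed time. Hence $h$ dominates the mean exit time (Lemma \ref{L:low}). This replaces the box method. For the Laplacian, comparisons of this kind are in \cite{AAC,BBF,AS}, and related constructions of supersolutions and estimates along level sets are in \cite{An2,Ai2}.

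Third, the BHP at the vertex of a cone improves itself: it forces the mean exit time to be at least $c|x|^p$ on the axis for some $p<2$. One barrier rules this out for all $\theta\le\theta_d$, so the critical angle needs no separate argument.

As a result we use no Green function, heat kernel or capacity estimates, no BHP for the Laplacian or the heat equation, and no scaling limit. Apart from textbook facts, the only results we quote are the interior Harnack inequality and a comparability property of the L\'evy density, both stated in Section 3. The proof of Theorem \ref{T1}(ii) follows the idea of \cite{CW}. The upper bound in Lemma \ref{L:up} is a condensed form of the Carleson estimate of \cite{CFMS}, as adapted to jumps in \cite{CKSV,KSV,CW}.

Section 2 proves Theorem \ref{T1} and Section 3 proves Theorem \ref{T2}. The Appendix contains the two examples concerning the radii, which the proofs do not use.

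\section{Scale invariant BHP on metric measure spaces}

\begin{lem}\label{L:occ}
Let $U$ be open, $A\subset U$ Borel and $h\ge0$ measurable. Put $\tau:=\tau_U$ and $L_t:=\int_0^t\1_A(X_s)\,ds$. There are functions $f_n\ge0$ vanishing off $A$ such that
$$G_Uf_n(x)\uparrow\E_x[h(X_\tau);\,L_\tau>0]\quad\hbox{for every }x\in U.$$
\end{lem}

\begin{proof}
Take $f_n(y):=n\1_A(y)\,\E_y[h(X_\tau)e^{-nL_\tau}]$. By the Markov property,
$$G_Uf_n(x)=\E_x\Big[h(X_\tau)\int_0^\tau ne^{-n(L_\tau-L_t)}\,dL_t\Big]=\E_x\big[h(X_\tau)(1-e^{-nL_\tau})\big].$$
Let $n\to\infty$.
\end{proof}

We use the L\'evy system in the following form. Let $s>0$ be small, and let $R\ge2s$ under (A3), or $R\ge4s/3$ under (A3$^+$). Let $g\ge0$ vanish on $B(z,R)$, and put $Ng(y):=\int g(w)N(y,dw)$. Let $\sigma$ be a stopping time such that $X_t\in B(z,s)$ for almost every $t<\sigma$. By right continuity, $\dd(X_t,z)\le s$ for all $t<\sigma$. So up to time $\sigma$ the set $\{g>0\}$ can be reached only by a jump at $\sigma$, and \eqref{e:ls} gives
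\begin{equation}\label{e:iw}
\E_xg(X_\sigma)=\E_x\int_0^\sigma Ng(X_t)\,dt\asymp Ng(z)\,\E_x\sigma,\qquad x\in B(z,s).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
Fix $z\in\partial D$ and a small $r>0$. Write $D_s:=D_s(z)$, $\tau_s:=\tau_{D_s}$ and $T_s(x):=\E_x\tau_s$. Let $x_1,x_2\in D_{r/a}$ and $\varrho:=T_{2r}(x_1)/T_{2r}(x_2)$.

(i) Put $R:=6r$ and $S:=\{r,5r/4,3r/2\}$. Under (A3$^+$), put instead $R:=4r$ and $S:=\{r\}$. We show that
\begin{equation}\label{e:rate}
h(x_1)\le C\varrho\,h(x_2)\quad\hbox{for }h\in\sH(z,R).
\end{equation}
This suffices: apply it to $h_1$ at $(x,y)$ and to $h_2$ at $(y,x)$, and multiply.

Let $H:=h(X_{\tau_R})$. For $s\in S$, let $E_s$ be the event that $X$ spends positive time in $D_{4s}\setminus D_{3s}$ before $\tau_{4s}$. By the strong Markov property and Lemma \ref{L:occ},
$$\E_x[H;E_s]=\E_x[h(X_{\tau_{4s}});E_s]=\lim_nG_{D_{4s}}f_n(x),$$
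where $f_n$ vanishes off $D_{4s}\setminus D_{3s}$. By (A4), $T_{2s}\asymp T_{2r}$ on $D_r$. So \eqref{e:gc} at scale $s$ gives
\begin{equation}\label{e:near}
\E_{x_1}[H;E_s]\le C\varrho\,\E_{x_2}[H;E_s]\le C\varrho\,h(x_2).
\end{equation}

Let $E$ be the event that no $E_s$ occurs. On $E$ we have $\tau_{4r}=\tau_R$. Otherwise $R=6r$, and $X_{\tau_{4r}}$ lies in the open set $D\cap\{3s<\dd(z,\cdot)<4s\}$ for $s=5r/4$ or $s=3r/2$. Then $E_s$ occurs by right continuity. As $E_r$ does not occur either, $\tau_R$ coincides on $E$ with the stopping time
$$\sigma:=\tau_{4r}\wedge\inf\Big\{t:\int_0^t\1_{\{X_u\notin D_{3r}\}}\,du>0\Big\}.$$
The points of $D^c$ that are not regular for $D^c$ form a semi-polar set \cite[II.3.3]{BG}, which is polar by (A2). Hence $H=g(X_{\tau_R})$ almost surely, where $g:=h\1_{B(z,R)^c}$. Now use \eqref{e:iw} for $\sigma$ with $s=3r$, then (A4), and then \eqref{e:iw} for $\tau_{2r}$ with $s=2r$:
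\begin{align*}
\E_{x_1}[H;E]&\le\E_{x_1}g(X_\sigma)\le C\,Ng(z)\,T_{4r}(x_1)\le C\varrho\,Ng(z)\,T_{2r}(x_2)\\
&\le C\varrho\,\E_{x_2}g(X_{\tau_{2r}})\le C\varrho\,h(x_2).
\end{align*}
Together with \eqref{e:near}, this proves \eqref{e:rate}.

(ii) By \eqref{e:jump} and \eqref{e:iw} with $g=\1_{B(z,8r)^c}$, the function $T_{4r}$ is bounded. The function $v(x):=\P_x(X_{\tau_{2r}}\in\sX\setminus B(z,4r))$ belongs to $\sH(z,2r)$. By \eqref{e:jump} and \eqref{e:iw} again, it is positive on $D_{2r}$ and $v(x_1)/v(x_2)\asymp\varrho$.

Let $f\ge0$ be bounded and vanish off the open set $O:=D_{4r}\cap\{\dd(z,\cdot)>2r\}$. Then $G_{D_{4r}}f\in\sH(z,2r)$ by the strong Markov property. Since $\sH(z,2r)\subset\sH(z,Kr/a)$, we may apply ${\rm BHP}(K)$ to this function and $v$, and get
$$G_{D_{4r}}f(x_1)\le C\varrho\,G_{D_{4r}}f(x_2).$$
So \eqref{e:gc} holds for $m$-a.e.\ $y\in O$. Now start $\wh X$ at an arbitrary $y\in O$. By (A1), almost surely \eqref{e:gc} holds at the point $\wh X_t$ for almost every small $t$. Excessive functions are right continuous along paths \cite[II.2.12]{BG}, so letting $t\downarrow0$ gives \eqref{e:gc} at $y$.

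(iii) Combine (i) and (ii).
\end{proof}

\section{Scale invariant BHP in Lipschitz domains}

In this section $X$ is the process of Theorem \ref{T2}. After a linear time change, $b=1$. Then $X-X_0$ is the sum of a Brownian motion $W$ with generator $\Delta$ and an independent symmetric pure jump process $Y$. The L\'evy density of $Y$ is $j(|w|)$, where $j(r):=\int_0^\infty(4\pi t)^{-d/2}e^{-r^2/4t}\mu(t)\,dt$ is positive and decreasing. Thus
$$\sL f(y)=\Delta f(y)+\frac12\int\nabla_w^2f(y)\,j(|w|)\,dw,$$
where $\nabla^2_wf(y):=f(y+w)+f(y-w)-2f(y)$. The jumps are negligible at small scales, in the sense that
$$\eta(t):=\int(|w|\wedge t)^2j(|w|)\,dw\to0\quad\hbox{as }t\to0.$$

We quote two results.
\begin{enumerate}
\item[\bf(H)] There is $C=C(d,\phi)$ such that $\sup_{B(x,t/2)}h\le C\inf_{B(x,t/2)}h$ whenever $t\le1$ and $h\ge0$ is harmonic in $B(x,t)$. See \cite[Theorem 1 and Remark 1]{Gr}. The weak lower scaling condition required there holds because $\phi(s)\asymp s$ for $s\ge1$.
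\item[\bf(J)] Under \eqref{e:mu}, $j(r)\le Cj(2r)$ for $r<2$, and $j(r)\le Cj(r+1)$ for $r>1$. See \cite[Lemma 4.2]{RSV}.
\end{enumerate}
By (J), $X$ satisfies (A3), so \eqref{e:iw} is available. We also use Dynkin's formula
$$\E_xf(X_{\tau_V})-f(x)=\E_x\int_0^{\tau_V}\sL f(X_s)\,ds$$
for bounded open $V$ and bounded $f$ of class $C^2$ near $\overline V$. To obtain it in this generality, split $f$ into a $C_c^2$ function and a function vanishing near $\overline V$, and apply \eqref{e:ls} to the latter.

The first two lemmas collect standard facts.

\begin{lem}\label{L:basic}
\begin{enumerate}
\item[\rm(i)] For small $t$ and open $V$ with $x\in V\subset B(x,t)$,
$$t^2\,\P_x(|X_{\tau_V}-x|\ge t)\le3d\,\E_x\tau_V\le12t^2.$$
In particular, $\E_x\tau_{B(x,t)}\asymp t^2$.
\item[\rm(ii)] For each $\ee\in(0,1)$ there is $\gamma>0$ such that, for small $t$ and $|v|\le2t$,
$$\P_x\big(|X_s-x-st^{-2}v|<\ee t\hbox{ for all }s\le t^2\big)\ge\gamma.$$
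\item[\rm(iii)] If a bounded open set $V$ lies in a half-space $\Pi$, then $\E_x\tau_V\to0$ as ${\rm dist}(x,\partial\Pi)\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The function $f(y):=|y-x|^2\wedge4t^2$ satisfies $|\sL f-2d|\le4\eta(t)\le d$ on $V$. Apply Dynkin's formula.

(ii) By scaling and the Cameron--Martin formula, $|W_s-st^{-2}v|<\ee t/2$ for all $s\le t^2$ with probability at least some $2\gamma>0$. Treating the jumps larger than $t$ separately and using Doob's inequality for the rest, we get
$$\P\Big(\sup_{s\le t^2}|Y_s|\ge\ee t/2\Big)\le4\ee^{-2}\eta(t)\le1/2.$$
Now use independence.

(iii) Let $\delta:={\rm dist}(x,\partial\Pi)$, and let $X^1$ be the first coordinate of $X$. By isotropy,
$$\E_x\tau_V\le\E_0\big[\tau_{B(0,\,{\rm diam}V)}\wedge\inf\{s:X^1_s<-\delta\}\big].$$
As $\delta\downarrow0$, the infimum decreases to $\inf\{s:X_s^1<0\}$. This is $0$ by symmetry and Blumenthal's zero-one law, and dominated convergence applies.
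\end{proof}

In Lemmas \ref{L:std}--\ref{L:up}, $D$ is as in Theorem \ref{T2}(i), $\delta(x):={\rm dist}(x,\partial D)$, and constants depend only on $d,\phi,R_0,\Lambda_0,\theta,a_0$. Let $K_0:=200/\kappa$, and let $\rho_0$ be a sufficiently small constant with $K_0\rho_0\le R_0\wedge a_0\wedge1$. We fix $z\in\partial D$, $\rho\le\rho_0$, and a function $h\ge0$ that is harmonic in $D_{K_0\rho}(z)$ and vanishes continuously on $D^c\cap B(z,K_0\rho)$.

Let $e$ be the upward unit vector of the coordinates at $z$. If $x$ is on or above the graph, then $B(x+se,\kappa s)$ is above it. If $x$ is on the graph, then $B(x-se,\kappa s)$ is below it. With $h_*:=h(z+\rho e)$, our aim is
\begin{equation}\label{e:two}
h(x)\asymp h_*\,\rho^{-2}\,\E_x\tau_{D_{2\rho}(z)}\quad\hbox{for }x\in D_\rho(z).
\end{equation}

\begin{lem}\label{L:std}
There are constants $C,\beta>0$ and $\gamma\in(0,1)$ such that the following hold.
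\begin{enumerate}
\item[\rm(i)] $h$ is bounded on $B(z,12\rho)$ and regular harmonic in every open $V\subset D_{12\rho}(z)$.
\item[\rm(ii)] If $z'\in\partial D$, $B(z',s)\subset B(z,12\rho)$ and $x,y\in D_s(z')$, then
$$h(x)\le C\Big(\frac{s}{\delta(x)\wedge\delta(y)}\Big)^\beta h(y).$$
\item[\rm(iii)] From $x\in D_{4\rho}(z)$, the process enters $D^c$ before leaving $B(x,3\delta(x))$ with probability at least $\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Boundedness follows from (H), the continuous vanishing and compactness. Let $\tau_n$ be the exit time from $V\cap\{\delta>1/n\}$. Then
$$h(x)=\E_x[h(X_{\tau_V});\tau_n=\tau_V]+\E_x[h(X_{\tau_n});\tau_n<\tau_V].$$
The last term tends to $0$, since $\delta(X_{\tau_n})\le1/n$ there. If $\tau_n<\tau_V$ for all $n$, quasi-left continuity gives $X_{\tau_V}\in\partial D\cap\overline V$, where $h=0$. So the first term increases to $\E_xh(X_{\tau_V})$.

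(ii) For $0\le u\le4s/\kappa$, the ball of center $x+ue$ and radius $\frac\kappa2(u\vee\delta(x))$ lies in $D_{K_0\rho}(z)$. So $C(1+\log(s/\delta(x)))$ applications of (H) lead from $x$ to $x':=x+4se/\kappa$. The same holds for $y$ and $y':=y+4se/\kappa$. One more application, in $B(x',4s)$, compares $h(x')$ with $h(y')$.

(iii) Let $z'\in\partial D$ be nearest to $x$. Apply Lemma \ref{L:basic}(ii) with $t=\delta(x)$, $v=z'-te-x$ and $\ee=\kappa/2$.
\end{proof}

The angle $\theta_d$ enters through a familiar polynomial (see, for example, \cite{LZ}). For $\psi\in(0,\pi/2)$ let
\begin{equation}\label{e:Q}
Q(y):=y_d^2-|y|^2\cos^2\psi,\qquad\hbox{so that}\quad\Delta Q=2(1-d\cos^2\psi).
\end{equation}
In the upper half-space, $Q$ is positive exactly on the cone of angle $\psi$. Moreover $|Q|\le|y|^2$, and $\Delta Q$ has the sign of $\psi-\theta_d$.

\begin{lem}\label{L:grow}
There are constants $c>0$ and $p\in(0,2)$ such that $h(x)\ge c\,h_*(\delta(x)/\rho)^p$ for $x\in D_{2\rho}(z)$.
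\end{lem}

\begin{proof}
Take the origin at a boundary point nearest to $x$, and axes such that $\Gamma_\theta(a_0)\subset D$. Fix $\psi\in(\theta_d,\theta\wedge\frac\pi2)$. Then $\delta(y)\ge c|y|$ on $\Gamma_\psi(8\rho)\subset D_{12\rho}(z)$. Let $f(y):=|y|^{-\ee}Q(y)$ on $\Gamma_\psi(8\rho)$, and $f:=0$ elsewhere. For a small constant $\ee\in(0,1)$ and $y\in\Gamma_\psi(4\rho)$,
$$\Delta f(y)=|y|^{-\ee}\big(\Delta Q-\ee(d+2-\ee)Q(y)/|y|^2\big)\ge c|y|^{-\ee}.$$
Also $\nabla_w^2f(y)\ge-C|y|^{-\ee}(|w|\wedge|y|)^2$. For $|w|<|y|\cos\psi$ this follows from Taylor's formula, since $y\pm w$ lie in the upper half of $B(0,8\rho)$, where $f\ge|\cdot|^{-\ee}Q$. For the other $w$ it follows from $\nabla^2_wf(y)\ge-2f(y)$. Hence, if $\rho_0$ is small,
$$\sL f\ge(c-C\eta(4\rho))|y|^{-\ee}\ge0\quad\hbox{on }\Gamma_\psi(4\rho).$$

Put $p:=2-\ee$, $y_0:=(0,\dots,0,\delta(x))$, $V:=\Gamma_\psi(4\rho)\cap\{f>f(y_0)/2\}$ and $A:=\Gamma_\psi(8\rho)\setminus\Gamma_\psi(4\rho)$. Dynkin's formula gives
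$$f(y_0)\le\E_{y_0}f(X_{\tau_V})\le\tfrac12f(y_0)+(8\rho)^p\,\P_{y_0}(X_{\tau_V}\in A).$$
Here $f(y_0)=\delta(x)^p\sin^2\psi$. By Lemma \ref{L:std}(ii), $h\ge ch_*$ on $A$. Therefore
$$h(y_0)\ge ch_*\,\P_{y_0}(X_{\tau_V}\in A)\ge ch_*(\delta(x)/\rho)^p.$$
Finally, $h(x)\ge ch(y_0)$ by Lemma \ref{L:std}(ii) in $B(0,2\delta(x))$.
\end{proof}

The next lemma is the main step.

\begin{lem}\label{L:low}
$h(x)\ge c\,h_*\,\rho^{-2}\,\E_x\tau_{D_{2\rho}(z)}$ for $x\in D_{2\rho}(z)$.
\end{lem}

\begin{proof}
Let $V:=D_{2\rho}(z)$. We may assume $h_*>0$. By Lemma \ref{L:grow}, after normalizing $h_*$ to a suitable constant we have $h\ge(\delta/2\rho)^p$ on $V$. Let $q:=2/p>1$ and
$$F(a):=\int_0^a(1-s^{q-1})^+\,ds.$$
Then $F$ is concave and $0\le F(a)\le a$. At the origin, the tangent to $F$ at $a$ exceeds $F$ by $F(a)-aF'(a)=(1-1/q)(a\wedge1)^q$. So for all $a,\xi\ge0$,
$$F(\xi)\le F(a)+F'(a)(\xi-a)-(1-1/q)(a\wedge1)^q\,\1_{\{\xi=0\}}.$$
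For $x\in V$, let $\sigma$ be the exit time from $D\cap B(x,3\delta(x))$, and take $a=h(x)$ and $\xi=h(X_\sigma)$. By Lemma \ref{L:std}(i) and (iii), $\E_x\xi=a$ and $\P_x(\xi=0)\ge\gamma$. By Lemma \ref{L:basic}(i),
$$(a\wedge1)^q\ge(\delta(x)/2\rho)^2\ge c\rho^{-2}\,\E_x\sigma.$$
Taking expectations, we obtain
\begin{equation}\label{e:step}
\E_xF(h(X_\sigma))+c\rho^{-2}\,\E_x\sigma\le F(h(x)),\qquad x\in V.
\end{equation}

Repeat this step from the new position as long as that position is in $V$, and stop otherwise. Let $\sigma_n$ be the total time taken by the first $n$ steps. By \eqref{e:step} and the strong Markov property,
$$c\rho^{-2}\,\E_x\sigma_n\le F(h(x))\le h(x).$$
Each step ends in $D^c$ with probability at least $\gamma$. So the procedure stops almost surely, and $\lim_n\sigma_n\ge\tau_V$.
\end{proof}

\begin{lem}\label{L:up}
$h(x)\le C\,h_*\,\rho^{-2}\,\E_x\tau_{D_{2\rho}(z)}$ for $x\in D_\rho(z)$.
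\end{lem}

\begin{proof}
Let $x\in D_{4\rho}(z)$, $t\le\rho$, $V:=D\cap B(x,t)$ and $g:=h\1_{B(x,2t)^c}$. The ball $B'$ of center $x':=x+te/2$ and radius $\kappa t/2$ lies in $V$. By \eqref{e:iw} and Lemmas \ref{L:basic}(i) and \ref{L:std},
$$c\,t^2Ng(x)\le\E_{x'}g(X_{\tau_{B'}})\le h(x')\le C(\rho/t)^\beta h_*.$$
Split $h(x)=\E_xh(X_{\tau_V})$ according to whether $X_{\tau_V}\in B(x,2t)$, and use \eqref{e:iw} once more. This gives
\begin{equation}\label{e:one}
h(x)\le\P_x(X_{\tau_V}\in D)\sup_{B(x,2t)}h+C(\rho/t)^\beta h_*\,t^{-2}\,\E_x\tau_V.
\end{equation}

Let $s(x):=4-|x-z|/\rho$ and $M:=\sup_{D_{4\rho}(z)}s^\beta h<\infty$. Fix $\ee\in(0,1/12)$ such that $k:=(1-\gamma)(1-6\ee)^{-\beta}<1$. If $\delta(x)\ge\ee s(x)\rho$, then $s(x)^\beta h(x)\le Ch_*$ by Lemma \ref{L:std}(ii). Otherwise take $t:=3\ee s(x)\rho$. Then $\P_x(X_{\tau_V}\in D)\le1-\gamma$ by Lemma \ref{L:std}(iii), and $s\ge(1-6\ee)s(x)$ on $B(x,2t)$. So \eqref{e:one} and Lemma \ref{L:basic}(i) give
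$$s(x)^\beta h(x)\le kM+Ch_*.$$
Hence $M\le kM+Ch_*$, and therefore $h\le Ch_*$ on $B(z,3\rho)$.

Now let $x\in D_\rho(z)$ and take $t=\rho$ in \eqref{e:one}. By Lemma \ref{L:basic}(i), $\P_x(X_{\tau_V}\in D)\le3d\rho^{-2}\E_x\tau_V$. Since $V\subset D_{2\rho}(z)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(i)]
Lemmas \ref{L:low} and \ref{L:up} prove \eqref{e:two}. Let $\rho:=\ee r$, where the constant $\ee>0$ satisfies $\ee R_0\le\rho_0$ and $\lambda+(K_0+1)\ee\le2$. Let $U$ be a component of $D_{\lambda r}(z_0)$. By (H), each $h_i$ is either identically zero or positive on $U$, and we may assume that both are positive.

The ratio $h_1/h_2$ has comparable values at any $x,y\in U$ with $|x-y|<\rho/4$. If $\delta(x)\ge\rho/2$, this follows from (H). Otherwise it follows from \eqref{e:two} at a boundary point $z$ nearest to $x$. Any two points of $U$ are joined by a chain of such steps in $U$. In a shortest chain, the points of even index are $\rho/4$-separated and lie in $B(z_0,2r)$. So the number of steps is bounded in terms of $d$ and $\ee$, and \eqref{e:bhp} holds on $U$.

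For the last assertion, use the coordinates $y=(\tilde y,y_d)$ with origin $z_0$. The convex set $\{y_d>\Lambda_0|\tilde y|\}\cap B(0,\lambda r)$ lies in $D$. Each $x\in D_{\kappa\lambda r}(z_0)$ is joined to it by a vertical segment in $D_{\lambda r}(z_0)$, because $|(\tilde x,\Lambda_0|\tilde x|)|=|\tilde x|/\kappa<\lambda r$.
\end{proof}

We turn to narrow cones. Fix $\theta\le\theta_d$, and write $\Gamma(r):=\Gamma_\theta(r)$, $\tau_r:=\tau_{\Gamma(r)}$ and $T_r(x):=\E_x\tau_r$.

\begin{lem}\label{L:cone}
For every $p\in(0,2)$ there is $C$ such that $T_r(x)\le C|x|^p$ for all small $r$ and all $x\in\Gamma(r)$.
\end{lem}

\begin{proof}
Take $\psi>\theta_d$ in \eqref{e:Q}. Let $f:=Q^{p/2}$ on $\Gamma_\psi(2r)$, and $f:=0$ elsewhere. We have $|\nabla Q|\ge2(\sin^2\psi\wedge\cos^2\psi)|y|$, whereas $\Delta Q\to0$ as $\psi\downarrow\theta_d$. So we can fix $\psi$ such that on $\Gamma(r)$,
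$$\Delta f=\tfrac p2\,Q^{p/2-2}\big(Q\Delta Q-(1-\tfrac p2)|\nabla Q|^2\big)\le-c|y|^{p-2}.$$
For $y\in\Gamma(r)$ we also have $\nabla_w^2f(y)\le C|y|^{p-2}(|w|\wedge r)^2$. Indeed, $Q\asymp|y|^2$ on $B(y,c_1|y|)$ for a small $c_1>0$, so Taylor's formula applies when $|w|<c_1|y|$. For the other $w$, use $f(y\pm w)\le C(|w|\wedge r)^p$ and $|w|\wedge r\ge c_1|y|$. Thus, for small $r$,
$$\sL f\le-(c-C\eta(r))|y|^{p-2}\le-c/2\quad\hbox{on }\Gamma(r).$$
Dynkin's formula in $V_n:=\Gamma(r)\cap\{|y|>1/n\}$ gives $\E_x\tau_{V_n}\le2f(x)/c$. By quasi-left continuity, $\tau_{V_n}\uparrow\tau_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(ii)]
Suppose that the BHP holds at the vertex. Renaming the radius, we get $k\in(0,1/2]$ such that for all small $r$, \eqref{e:bhp} holds on $\Gamma(kr)$ for functions that are harmonic in $\Gamma(r)$ and vanish continuously on $B(0,r)\setminus\Gamma(r)$. Consider
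$$u(x):=T_{2r}(x)-T_r(x)=\E_xT_{2r}(X_{\tau_r}),\qquad v(x):=\P_x(|X_{\tau_r}|\ge2r).$$
Both are harmonic in $\Gamma(r)$. By \eqref{e:iw}, $v\asymp N(0,B(0,2r)^c)\,T_r$ on $B(0,r)$. Since $\Gamma(2r)$ is convex, both functions vanish continuously by Lemma \ref{L:basic}(iii).

Let $x_r:=(0,\dots,0,kr/2)$. By Lemma \ref{L:basic}(i), $T_r(x_r)\asymp r^2$. By Lemma \ref{L:basic}(ii), with probability bounded below, $X$ stays within $\frac18kr\sin\theta$ of the point that moves uniformly from $x_r$ to $(0,\dots,0,3r/2)$ in time $r^2$. On this event $\tau_r\le3r^2/4$ and $\tau_{2r}\ge r^2$. So $u(x_r)\ge cr^2$.

Apply \eqref{e:bhp} to $u$ and $v$ at the points $x_r$ and $x$. It gives $u(x)\ge c_0T_r(x)$ with $c_0>0$ independent of $r$, that is,
$$T_{2r}\ge(1+c_0)\,T_r\quad\hbox{on }\Gamma(kr).$$
Iterating this at the point $y_n:=2^{-n}x_r$, we find
$$T_r(y_n)\ge(1+c_0)^n\,T_{2^{-n}r}(y_n)\ge c\,(1+c_0)^n4^{-n}r^2.$$
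Choose $p\in(0,2)$ with $2^{2-p}<1+c_0$, and then $r$ small. Lemma \ref{L:cone} gives $T_r(y_n)\le C2^{-np}$, which is a contradiction for large $n$.
\end{proof}

\section{Appendix}

The two examples below show that the radii in \cite[Theorems 1.3 and 1.10]{CW} have to be changed.

\begin{exa}\label{X1}
Let $\ell\in\{4,6\}$ and $s_n:=100^{-n}$. The space $\sX$ consists of a point $o$ and, for each $n\ge1$, a group of five points $u_n,v_n^1,\dots,v_n^4$. Put
$$|o|=0,\qquad|u_n|=s_n,\qquad|v_n^i|=is_n\ \ (i\le3),\qquad|v_n^4|=\ell s_n,$$
and $\dd(x,y):=|x|\vee|y|$ for $x\ne y$. Then $\sX$ is compact, and $o$ is its only non-isolated point. Fix a probability measure $\pi$ charging every point. At rate $1$, the chain $X$ is \emph{reset} to a point drawn from $\pi$. In addition, it jumps from $v_n^i$ to $v_n^{i+1}$ at rate $1$ for $i\le3$.

This chain is irreducible and has bounded rates. It is dual to its time reversal with respect to its stationary law $m$. All points have positive mass and are regular for themselves, so (A1) and (A2) hold. The additional jumps at most double $|\cdot|$. Hence, for $x\neq z$, both measures in (A3) equal $\pi$ on $B(z,2r)^c$. Condition \eqref{e:jump} holds with $r_1=s_1$.

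In both cases below, $D^c$ has interior points, $\partial D=\{o\}$, and $1/2\le\E_x\tau_U\le1/\pi(o)$ for $x\in U\subset D$. So (A4) holds. We write $D_r:=D_r(o)$. Let $p_n(x)$ be the $\P_x$-probability of visiting $v_n^4$ no later than $\tau_U$. If $U\subset D$ contains $u_n,v_n^1,v_n^2,v_n^3$, then
\begin{equation}\label{e:ex}
p_n(v_n^1)\ge1/8,\qquad p_n(u_n)\le\pi(\{v_n^1,\dots,v_n^4\})/\pi(o)\to0.
\end{equation}

(a) \emph{${\rm GC}(1)$ does not imply ${\rm BHP}(K)$ for any $K<6$.} Take $\ell=6$ and $D:=\sX\setminus\{o,v_1^4,v_2^4,\dots\}$. Points $x\in D_r$ and $y\in D_{4r}\setminus D_{3r}$ lie in different groups, so $y$ cannot be reached from $x$ without a reset. Therefore
$$G_{D_{4r}}(x,y)=\P_x(\hbox{first reset time}\le\tau_{D_{4r}})\sum_w\pi(w)G_{D_{4r}}(w,y).$$
The first factor lies in $[1/2,1]$, so ${\rm GC}(1)$ holds.

Now let $n\ge2$, $r:=6s_n/K$ and $U:=D_{Kr}$. Then $u_n,v_n^1\in D_r$. The functions $h_1:=p_n$ and $h_2(x):=\P_x(X_{\tau_U}=v_1^4)$ belong to $\sH(o,Kr)$, and $\pi(v_1^4)/2\le h_2\le1$ on $U$. By \eqref{e:ex}, ${\rm BHP}(K)$ fails.

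(b) \emph{${\rm BHP}(4)$ does not imply ${\rm GC}(1)$.} Take $\ell=4$ and $D:=\sX\setminus\{o,v_1^4\}$. For small $r$, the chain started in $D_r$ stays in $D_{4r}$ until its first reset. So each $h\in\sH(o,4r)$ equals $\int h\,d\pi$ on $D_r$, and ${\rm BHP}(4)$ holds.

Now let $r:=1.1s_n$, $U:=D_{4r}$ and $y:=v_n^4\in D_{4r}\setminus D_{3r}$. Then $G_U(x,y)=p_n(x)G_U(y,y)$ with $0<G_U(y,y)<\infty$. By \eqref{e:ex}, ${\rm GC}(1)$ fails at $x_1=v_n^1$, $x_2=u_n$.
\end{exa}

\begin{exa}\label{X2}
Let $X$ be as in Theorem \ref{T2} with $d=2$, and let $D:=\{x_2>-12|x_1|\}$. This Lipschitz domain is a union of two half-planes, so it satisfies the interior cone condition with angle $\pi/2>\theta_2$. For small $t>0$ put
$$z_0:=(t,-12t),\qquad r:=5t,\qquad x^\pm:=(\pm2t,-12t)\in D_r(z_0).$$
Let $U:=D_{2r}(z_0)$ and $h_\pm(x):=\P_x(X_{\tau_U}\in D\cap\{\pm x_1>0\})$. These functions are harmonic in $U$. They vanish continuously on $D^c\cap B(z_0,2r)$ by Lemma \ref{L:basic}(i) and (iii).

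Lemma \ref{L:basic}(ii), applied to the horizontal segment from $x^\pm$ to $(\pm22t,-12t)$, gives $h_\pm(x^\pm)\ge\gamma>0$. On the other hand, $|x_1|>t/6$ on $U$, so changing sides by time $\tau_U$ requires a jump of size at least $t/6$. By \eqref{e:ls},
$$h_\pm(x^\mp)\le\E_{x^\mp}\tau_U\int_{|w|\ge t/6}j(|w|)\,dw\le C\eta(t)\to0\quad\hbox{as }t\to0.$$
Hence \eqref{e:bhp} cannot hold on all of $D_r(z_0)$ with a constant independent of $z_0$ and $r$.
\end{exa}

\end{document}
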